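\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A classification of thick regular near polygons with quads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a near polygon distance-regular graph $\Gamma$ of diameter
$d$ and valency $k$, with $a_1>0$ and $c_2>1$. For $d\geq 3$,
Terwilliger and Weng bounded its second largest eigenvalue by
$(k-a_1-c_2)/(c_2-1)$, and proved that the bound is attained exactly
by the dual polar graphs and the Hamming graphs. We prove that the
bound is always attained if $d\geq 5$, or if $\Gamma$ is a near
octagon. Thus in these cases $\Gamma$ is a dual polar graph or a
Hamming graph, with no assumption on its eigenvalues. The main step
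is to show that no regular near octagon has $a_1>0$, $c_2=2$ and
$c_3>3$.
\end{abstract}

\section{Introduction}\label{s1}

Suppose $\Gamma$ is a near polygon distance-regular graph of diameter
$d\geq 3$ and valency $k$, with $a_1>0$ and $c_2>1$ (the terminology
is explained in Section~\ref{s2}). Terwilliger and Weng \cite{tw}
proved that the second largest eigenvalue $\theta_1$ satisfies
\begin{equation}\label{TW}
\theta_1\leq \frac{k-a_1-c_2}{c_2-1}.
\end{equation}
They also proved that equality in (\ref{TW}) is equivalent to
$\Gamma$ being $Q$-polynomial with respect to $\theta_1$, and to
$\Gamma$ being a dual polar graph or a Hamming graph.

For near $2d$-gons with $d\geq 4$, the last conclusion is known to
hold whenever $c_2\geq 3$. This is due to Brouwer and Wilbrink
\cite{bw}, Brouwer and Cohen \cite{bc} and De Bruyn \cite{db}. It also
holds when $c_2=2$ and $c_3=3$ \cite[Theorem~9.11]{dkt}, and when
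$a_1=1$ (see \cite{kq}). These results leave the near $2d$-gons with
$c_2=2$, $c_3>3$, $a_1>1$, as well as the near $(2d+1)$-gons. We
remark that \cite[Theorem~2.6]{qk} quotes the classification of near
$2d$-gons under the sole condition $c_2\neq 1$. No proof is given
there, and neither the introduction of that paper nor
\cite[Theorem~9.11]{dkt}, to which it refers, includes the case
$c_2=2$, $c_3>3$. We know of no earlier proof for that case. Our
result is the following.

\begin{thm}\label{main}
Let $\Gamma$ be a near polygon distance-regular graph of diameter $d$
and valency $k$, with $a_1>0$ and $c_2>1$. Assume that $d\geq 5$, or
that $\Gamma$ is a near octagon. Then all of (i)--(iii) hold.
\begin{enumerate}
\item[(i)] $\theta_1=(k-a_1-c_2)/(c_2-1)$;
\item[(ii)] $\Gamma$ is $Q$-polynomial with respect to $\theta_1$;
\item[(iii)] $\Gamma$ is a dual polar graph or a Hamming graph.
\end{enumerate}
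\end{thm}

The theorem does not extend to $d=3$. The near hexagons with
intersection arrays $\{24,22,20;1,2,12\}$ and $\{30,28,24;1,3,15\}$,
which come from the Golay codes \cite[Chapter~11]{bcn}, satisfy
(\ref{TW}) strictly. The folded cubes show that $a_1>0$ is needed,
and the generalized octagons show that $c_2>1$ is needed. The one
case with $d\geq 4$ that we do not settle is that of a near $9$-gon.

\section{Preliminaries}\label{s2}

We fix notation and state the results that we use without proof. Our
general reference is \cite{bcn}.

Let $\Gamma$ be a finite connected simple graph with vertex set $X$,
distance function $\partial$ and diameter $d$. For a vertex or a set
of vertices $Y$, write $\Gamma_i(Y)$ for the set of vertices at
distance $i$ from $Y$. The graph is {\it distance-regular} if, for
$\partial(x,y)=i$, the numbers $c_i,a_i,b_i$ of neighbors of $x$ in
$\Gamma_{i-1}(y),\Gamma_i(y),\Gamma_{i+1}(y)$ depend only on $i$.
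Assume this, and put $k=b_0$ and $k_i=|\Gamma_i(x)|$. The {\it cosine
sequence} of an eigenvalue $\theta$ is given by $\sigma_0=1$ and
$c_i\sigma_{i-1}+a_i\sigma_i+b_i\sigma_{i+1}=\theta\sigma_i$. The
multiplicity formula and the Krein condition
\cite[Sections~2.3, 4.1]{bcn} give
\begin{equation}\label{krein}
{\rm mult}(\theta)=\frac{|X|}{\sum_i k_i\sigma_i^2},
\qquad\qquad \sum_i k_i\sigma_i^3\geq 0.
\end{equation}

We call $\Gamma$ a {\it near polygon} if it has no induced
$K_{1,2,1}$ and $a_i=a_1c_i$ for $i\leq d-1$. It is a {\it near
$2d$-gon} if also $a_d=a_1c_d$, and a {\it near $(2d+1)$-gon} if not.
Throughout we write
$$s=a_1+1.$$
The maximal cliques of a near polygon have $s+1$ vertices and are
called {\it lines}. In a near $2d$-gon, every line has a unique
vertex nearest to any given vertex, and every vertex is on $c_d$
lines. Moreover $-c_d$ is an eigenvalue with cosine sequence
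$\sigma_i=(-1/s)^i$, and from $b_i=s(c_d-c_i)$ one obtains the
polynomial identity
\begin{equation}\label{gen}
\sum_{i=0}^d k_i\xi^i=(1+s\xi)\sum_{i=0}^{d-1}(s\xi)^i
\prod_{j=1}^i\frac{c_d-c_j}{c_j}.
\end{equation}

For an integer $q\geq 1$ put $[i]=1+q+\cdots+q^{i-1}$. The Hamming
graphs ($q=1$) and the dual polar graphs ($q\geq 2$) are near
$2d$-gons with
\begin{equation}\label{class}
c_i=[i],\qquad b_i=s([d]-[i])\qquad (0\leq i\leq d)
\end{equation}
and eigenvalues $s[d-i]-[i]$. For a dual polar graph, $s$ and $q$ are
powers of the same prime.

A set $Y\subseteq X$ is {\it strongly closed} if it contains every
$z$ such that $\partial(x,z)+\partial(z,y)\leq\partial(x,y)+1$ for
some $x,y\in Y$. Such a set is connected and contains the line
through any two of its adjacent vertices. Intersections of strongly
closed sets are strongly closed. If $Y$ is strongly closed and
$y\notin Y$ is adjacent to $o\in Y$, then the definition gives
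\begin{equation}\label{gate}
\partial(y,z)=1+\partial(o,z)\qquad (z\in Y).
\end{equation}
In particular $o$ is the only neighbor of $y$ in $Y$. Let
$\Delta(x,y)$ be the smallest strongly closed set containing $x$ and
$y$.

\begin{thm}\label{sub}{\rm (\cite{bw}, \cite{weng}, \cite{hiraki})}
Let $\Gamma$ be a near polygon distance-regular graph with $a_1>0$
and $c_2>1$, and let $\partial(x,y)=i$ with $1\leq i\leq d-1$. Then
$\Delta(x,y)$ induces a distance-regular near $2i$-gon, whose numbers
$c_j,a_j$ $(j\leq i)$ are those of $\Gamma$.
\end{thm}

For $i=2$ and $i=3$ these subgraphs are called {\it quads} and {\it
hexes}. Each is the closure of any two of its vertices at distance
$i$. Hence two lines through a vertex $x$ lie in a unique quad $Q$.
If $d\geq 4$ and $\ell$ is a line through $x$ not in $Q$, then $Q$
and $\ell$ lie in a unique hex. Indeed, by (\ref{gate}) this hex is
$\Delta(y,z)$, where $y\in\ell\setminus\{x\}$ and
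$z\in Q\cap\Gamma_2(x)$.

\begin{thm}\label{known}{\rm (\cite[Theorem~9.11]{dkt})}
Let $\Gamma$ be a distance-regular near $2d$-gon with $d\geq 4$ and
$a_1>0$. If $c_2\geq 3$, or if $c_2=2$ and $c_3=3$, then $\Gamma$ is
a dual polar graph or a Hamming graph.
\end{thm}

\begin{thm}\label{cp}{\rm (\cite[Theorem~9.4.4]{bcn})}
A near polygon distance-regular graph with $d\geq 3$, $a_1>0$,
$c_2>1$ that satisfies (\ref{class}) is a dual polar graph or a
Hamming graph.
\end{thm}

The last two theorems are needed only in Section~\ref{s5}. For
chamber systems we follow \cite{ronan}. In particular, buildings need
not be thick.

\begin{thm}\label{tits}{\rm (\cite{tits}, \cite[Chapter~4]{ronan})}
Buildings are simply $2$-connected. If all residues of type $C_3$ in
a connected chamber system of type $C_N$ are buildings, then its
universal $2$-cover is a building.
\end{thm}

An $e$-error-correcting code with covering radius $e+1$ is {\it
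uniformly packed} if there are constants $\lambda,\lambda'\geq 0$ such
that every word at distance $e$ (respectively $e+1$) from the code is
at distance $e+1$ from exactly $\lambda$ (respectively $\lambda'$)
codewords.

\begin{thm}\label{codes}{\rm (\cite{tiet}, \cite{vt}; see
\cite[Section~2.1]{brz})}
Let $e\geq 4$. Over an alphabet of prime power size, an
$e$-error-correcting code with more than two words is neither perfect
nor uniformly packed.
\end{thm}

\section{The inequalities}\label{s3}

In this section and the next, $\Gamma$ is a distance-regular near
octagon with
$$s\geq 2,\qquad c_2=2,\qquad c:=c_3\geq 4,\qquad n:=c_4.$$
Here we derive two inequalities by looking at the vertices at
distance $2$ from a hex. Sorting and counting vertices by their
position relative to a quad or a hex is the method of Brouwer and
Wilbrink \cite{bw}. The preparatory Lemmas~\ref{O}, \ref{range} and
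\ref{hex} are of a standard kind, and we prove them for completeness.

Every quad is an $(s+1)\times(s+1)$ grid. Fix a vertex, regard the
$n$ lines through it as {\it points}, and regard the hexes through it
as {\it blocks}. Each block has $c$ points, and any three points lie
in a unique block. We call this Steiner system the {\it local
design}. Its pairs of points correspond to the quads through the
vertex, and each pair lies in
$$\gamma=\frac{n-2}{c-2}$$
blocks. Note that $n-c=(\gamma-1)(c-2)$. Take a block $B$, a point of
$B$ and a point outside $B$. The blocks joining these two points to
the other points of $B$ are distinct. Also, each point lies in
$\gamma(n-1)/(c-1)$ blocks, and $n-1\equiv 1-\gamma\pmod{c-1}$. Hence
\begin{equation}\label{design}
\gamma\geq c-1,\qquad\quad c-1\ \text{ divides }\ \gamma(\gamma-1).
\end{equation}

Fix a hex $H$. By (\ref{gen}) we have $|H|=(s+1)h$, where
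$$h=1+s(c-1)+s^2\binom{c-1}{2}.$$
For $x\in\Gamma_2(H)$ put $O(x)=\Gamma_2(x)\cap H$, and define $r(x)$
by $|O(x)|=1+s\,r(x)$.

\begin{lem}\label{O}
Let $x\in\Gamma_2(H)$, $O=O(x)$ and $r=r(x)$.
\begin{enumerate}
\item[(i)] Distinct $o,o'\in O$ are at distance $2$. The quad
$\Delta(o,o')$ lies in a hex with $x$, and has exactly $s+1$ vertices
in $O$.
\item[(ii)] For $o\in O$ the quad $\Delta(x,o)$ meets $H$ only in
$o$. No two of these quads share a line through $x$.
\item[(iii)] For each $o\in O$, exactly $r$ hexes contain
$\Delta(x,o)$ and meet $H$ in a quad. Moreover $2r\leq c$, and either
$r\in\{0,1\}$ or $r\geq s+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $o,o'$ were adjacent, their line would contain a neighbor of
$x$. If $\partial(o,o')=3$, then $x\in H$ because $H$ is strongly
closed. So $\partial(o,o')=2$. A common neighbor $z$ of $o,o'$ lies in
$H\setminus O$, so $\partial(x,z)=3$. The hex $\Delta(x,z)$ contains
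$o,o'$ and hence $\Delta(o,o')$. Now let $Q\subseteq H$ be any quad
lying in a hex with $x$. Its vertices are at distance $2$ or $3$ from
$x$, so each line of $Q$ has exactly one vertex in $O$. Thus
$|Q\cap O|=s+1$.

(ii) The set $\Delta(x,o)\cap H$ is connected and contained in $O$,
so it is $\{o\}$. Suppose a line through $x$ lies in both
$\Delta(x,o)$ and $\Delta(x,o')$, with $o\neq o'$. It contains a
neighbor $y$ of $o$ and a neighbor of $o'$, so $\partial(y,o')\leq 2$.
But $\partial(y,o')=3$ by (\ref{gate}).

(iii) By the proof of (i), the quads of $H$ through $o$ that lie in a
hex with $x$ partition $O\setminus\{o\}$ into sets of size $s$. So
there are $r$ such quads, and they correspond bijectively to the
hexes in the statement. In the local design at $o$, these hexes are
blocks through one pair outside the block $H$. They therefore meet
$H$ in disjoint pairs, and $2r\leq c$. If $r\geq 2$, take a quad $Q$
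as in (i) and $o\in O\setminus Q$. The $s+1$ quads joining $o$ to the
vertices of $Q\cap O$ are distinct, so $r\geq s+1$.
\end{proof}

Let $\mathcal F$ be the set of pairs $(x,o)$ with $x\in\Gamma_2(H)$
and $o\in O(x)$. Put
$$\rho=\frac{c(c-1)(c-3)}{2(n-c-1)},\qquad\quad
\mu=\frac{|\mathcal F|}{|X|-|H|-|\Gamma_1(H)|}.$$

\begin{lem}\label{first}
The mean of $r(x)$ over $\mathcal F$ is $\rho$, and the mean of
$1/(1+s\,r(x))$ over $\mathcal F$ is at most $1/\mu$. Moreover
\begin{equation}\label{mu}
1+s\rho-\mu=
\frac{s\bigl(2(c-2)(\gamma-c+\rho)-s(c-2\rho)(c-1-2\rho)\bigr)}
{2\bigl(c+s(n+c-2-2\rho)\bigr)},
\end{equation}
and
\begin{equation}\label{A}
s(c-2\rho)(c-1-2\rho)\leq 2(c-2)(\gamma-c+\rho).
\end{equation}
\end{lem}

\begin{proof}
Fix $o\in H$. There are $\binom{n-c}{2}$ quads $P$ with
$P\cap H=\{o\}$, and each has $s^2$ vertices $x$ at distance $2$ from
$o$. Such an $x$ has no neighbor in $H$, since by (\ref{gate}) that
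neighbor would be adjacent to $o$ and so lie in $P$. With
Lemma~\ref{O}(ii) this gives
$$|\mathcal F|=(s+1)h\,s^2\binom{n-c}{2}.$$
In the local design at $o$, exactly $\binom c2(\gamma-1)$ blocks meet
$H$ in two points, and each contains $\binom{c-2}{2}$ pairs disjoint
from $H$. By Lemma~\ref{O}(iii) the mean of $r(x)$ is
$\binom c2(\gamma-1)\binom{c-2}{2}/\binom{n-c}{2}=\rho$. In
particular $2\rho\leq c$. The sum of $1/|O(x)|$ over $\mathcal F$ is
$|\Gamma_2(H)|$, so its mean is at most $1/\mu$.

Write $m=n-c-1$. We have $|\Gamma_1(H)|=s(n-c)|H|$, and $|X|$ is
given by (\ref{gen}). Hence
$$\frac{|X|-|H|-|\Gamma_1(H)|}{s+1}=\frac{s^2(n-c)}{2}
\Bigl(m+s\,\frac{(n-1)(n-2)-c(c-1)(c-2)}{c}\Bigr).$$
Since $(n-1)(n-2)-c(c-1)(c-2)=m(n+c-2-2\rho)$, we get
$$\mu=\frac{ch}{c+s(n+c-2-2\rho)}.$$
Expand $(1+s\rho)\bigl(c+s(n+c-2-2\rho)\bigr)-ch$ in powers of $s$.
The constant term is $0$. Using $n-2=\gamma(c-2)$, the coefficient of
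$s$ is $(c-2)(\gamma-c+\rho)$. Using $2m\rho=c(c-1)(c-3)$, the
coefficient of $s^2$ is $-(c-2\rho)(c-1-2\rho)/2$. This proves
(\ref{mu}). Finally $1/(1+s\rho)\leq 1/\mu$ by convexity, and
(\ref{A}) follows.
\end{proof}

Inequality (\ref{A}) gives no information when $\gamma$ is close to
$c$. The next lemma deals with that range. It rests on the fact that
many blocks of the local design at $x$ must avoid a large set of
points.

\begin{lem}\label{second}
Let $x\in\Gamma_2(H)$, $r=r(x)$ and $e=2(1+sr)$. Then $e\leq n$ and
\begin{equation}\label{B}
s^2\Bigl(\binom{c-1}{2}-r(c-1-r)\Bigr)\leq
\frac{\gamma(n-1)(n-e)}{c(c-1)}\cdot\frac{n-c}{n-c+e(c-1)}.
\end{equation}
\end{lem}

\begin{proof}
Write $O=O(x)$ and $w=|O|$. Let $T$ be the set of vertices in
$H\cap\Gamma_3(x)$ that have no neighbor in $O$. We first compute
$|T|$. Of the $ch$ lines of $H$, exactly $cw$ meet $O$, and these have
$s$ vertices in $\Gamma_3(x)$. Since $d=4$, each of the others has
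exactly one vertex in $\Gamma_3(x)$. Thus
$|H\cap\Gamma_3(x)|=h+(s-1)w$. No $z\in H$ has three neighbors in
$O$, for then the distinct hexes $H$ and $\Delta(x,z)$ would share
three lines through $z$. Any two vertices of $O$ have two common
neighbors, both in $H$. So exactly $scw-w(w-1)$ vertices of $H$ have
a neighbor in $O$, and all of them lie in $\Gamma_3(x)$. Therefore
$$|T|=h+(s-1)w-scw+w(w-1)=h-(1+sr)\bigl(1+s(c-1-r)\bigr),$$
which is the left-hand side of (\ref{B}).

Let $z\in T$. We claim that $\Delta(x,z)\cap H=\{z\}$. If not, the
intersection contains a line through $z$. As $\Delta(x,z)$ has
diameter $3$, this line meets $O$, contrary to $z\in T$. In
particular the hexes $\Delta(x,z)$, $z\in T$, are distinct.

Let $D$ be the set of lines through $x$ that lie in a quad
$\Delta(x,o)$ with $o\in O$. By Lemma~\ref{O}(ii), $|D|=e$. Each line
in $D$ contains a neighbor $y$ of some $o\in O$. By (\ref{gate}), $o$
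is on a shortest path from $y$ to $z$. Since $o\notin\Delta(x,z)$, we
have $y\notin\Delta(x,z)$. Hence at least $|T|$ blocks of the local
design at $x$ are disjoint from $D$.

Each point lies in $\tau=\gamma(n-1)/(c-1)$ blocks, and there are
$n\tau/c$ blocks. Summing over all blocks $B$,
$$\sum_B|B\cap D|=e\tau,\qquad
\sum_B|B\cap D|^2=e\tau+e(e-1)\gamma.$$
By the Cauchy--Schwarz inequality, at least
$e\tau(n-1)/(n-c+e(c-1))$ blocks meet $D$. Subtracting this from
$n\tau/c$ gives the right-hand side of (\ref{B}).
\end{proof}

\section{The case of a near octagon}\label{s4}

We keep the assumptions of Section~\ref{s3} and show that they are
contradictory.

\begin{lem}\label{range}
We have $2s+2\leq c\leq\gamma+1\leq s^2+2$.
\end{lem}

\begin{proof}
Since $\rho>0$, some $x$ has $r(x)\geq 1$. The hex in
Lemma~\ref{O}(i) contains $s+1$ of the quads $\Delta(x,o)$, so
$c\geq 2s+2$ by Lemma~\ref{O}(ii). The middle inequality is in
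(\ref{design}).

Apply the Krein condition (\ref{krein}) to the eigenvalue $-n$, using
(\ref{gen}) with $\xi=-s^{-3}$. The result is
$$(cs^2+c-n)(n-1)(n-2)\geq 2cs^4(n-1-s^2).$$
Suppose $\gamma\geq s^2+2$, that is, $n\geq n_0:=(s^2+2)(c-2)+2$. Then
$n\geq 2s^2$, so $(n-1)(n-2)\leq(n-1-s^2)(n-2+2s^2)$. It follows that
$$(cs^2+c-n)(n-2+2s^2)\geq 2cs^4.$$
The sum of the two factors on the left does not depend on $n$, and
for $n\geq n_0$ the first is the smaller. So the product is at most
its value at $n_0$, namely
$$2cs^4-(c-2)\bigl((c-4)s^2+2(c-2)\bigr)<2cs^4.$$
This is a contradiction.
\end{proof}

\begin{lem}\label{hex}
There is an integer $\alpha\geq s$ such that
\begin{equation}\label{alpha}
c=3+\alpha+\frac{\alpha(\alpha+1)}{s}.
\end{equation}
Moreover $s\geq 3$, and
\begin{equation}\label{div}
h^*:=s^2+s(c-1)+\binom{c-1}{2}\quad\text{divides}\quad
s^3(s^2-1)(s^2-s+1+sc).
\end{equation}
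\end{lem}

\begin{proof}
By (\ref{krein}) and (\ref{gen}), the eigenvalue $-c$ of $H$ has
multiplicity $f=s^3h/h^*$. Since $s^2h^*-h=(s^2-1)(s^2-s+1+sc)$, we
obtain (\ref{div}).

From the intersection array of $H$, its two eigenvalues other than
$sc$ and $-c$ have sum $3(s-1)$ and product $2s^2-2s+2-sc$. So they
are $2s-1+\alpha$ and $s-2-\alpha$, where $\alpha$ is the positive
solution of (\ref{alpha}). Suppose $\alpha$ is not an integer. Then
these eigenvalues are algebraically conjugate and have equal
multiplicity. The adjacency matrix of $H$ has trace $0$, so
$$2sc+3(s-1)(|H|-1)=(2c+3s-3)f.$$
The left side exceeds $3(s-1)|H|$, whence
$3(s^2-1)h^*<s^3(2c+3s-3)$. But $3(s^2-1)\geq 2s^2$, and
$2h^*>s(2c+3s-3)$ because $c\geq 2s+2$. So $\alpha$ is an integer.

If $\alpha\leq s-1$ then $c\leq 2s+1$. Hence $\alpha\geq s$ and
$2s+4\leq c\leq s^2+2$, which forces $s\geq 3$.
\end{proof}

\begin{lem}\label{rho}
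We have $\rho>s$.
\end{lem}

\begin{proof}
By Lemma~\ref{range}, $n-c-1<s^2(c-2)\leq(c-2)^3/4$. Since
$c(c-1)(c-3)>(c-2)^3$, we have $\rho>2$. Suppose $\rho\leq s$. Then
$2\rho\leq c-2$. So the numerator in (\ref{mu}) is less than
$2s(c-2)\gamma$, while the denominator exceeds $2sn$. Hence
$\mu>s\rho$.

By Lemma~\ref{O}(iii), each value $w=1+s\,r(x)$ satisfies
$(w-s-1)(w-s^2-s-1)\geq 0$. Equivalently,
$$\frac{(s+1)(s^2+s+1)}{w}\geq (s+1)^2-s\,r(x).$$
Taking means over $\mathcal F$ and using Lemma~\ref{first},
$$(s+1)(s^2+s+1)>s\rho\bigl((s+1)^2-s\rho\bigr).$$
The right side is concave in $\rho$. At $\rho=2$ and at $\rho=s$ it
exceeds the left side, by $s^3-2s^2-1$ and by $s^3-(s+1)^2$
respectively, and both numbers are positive for $s\geq 3$. This
contradicts $2<\rho\leq s$.
\end{proof}

Put
$$K=\frac{\gamma-1}{c-1}.$$
By Lemma~\ref{range}, $K>1/2$ and $K(c-1)\leq s^2$. The definition of
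$\rho$ gives
$$2K\rho=(c-1)\,\frac{(c-1)(c-2)-2}{(c-1)(c-2)-1/K},$$
and therefore
\begin{equation}\label{Krho}
c-2<2K\rho<c-1.
\end{equation}

\begin{lem}\label{family}
In Lemma~\ref{hex} we have $\alpha>s$.
\end{lem}

\begin{proof}
Suppose $\alpha=s$, so that $c=2s+4$. By Lemma~\ref{rho} and
(\ref{Krho}), $\gamma-1<(2s+3)^2/(2s)$. So the integer $j=\gamma-c+1$
satisfies $0\leq j<4+9/(2s)$, and $j\leq 5$. By (\ref{design}) the
odd number $c-1\geq 9$ divides $j(j-1)$. Hence $j\leq 1$, that is,
$\gamma\leq c$ and $K\leq 1$.

Now (\ref{Krho}) gives $\rho>s+1$. As $2r(x)\leq c$ for all $x$, some
$x$ has $r(x)=s+2$. For this $x$ we have $e=2(s+1)^2$, and the left
side of (\ref{B}) is $s^2(s+1)^2$. The right side increases with
$\gamma$, and for $\gamma=c$ it equals $2(s+2)(2s+3)$. So (\ref{B})
fails, since $s\geq 3$.
\end{proof}

\begin{lem}\label{large}
Suppose $s\geq 12$. Then $s\leq 16$ and $57(c-2)>s^2(s+2.89)$.
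\end{lem}

\begin{proof}
We first bound $K$. Suppose $K>1$. By (\ref{Krho}),
$$c-1-2\rho>(c-1)\Bigl(1-\frac1K\Bigr),\qquad
\gamma-c+\rho<(c-1)\Bigl(K-1+\frac1{2K}\Bigr).$$
Inserting these in (\ref{A}) gives
$$s<\phi(K):=\frac{K(2K^2-2K+1)}{(K-1)^2}
=2K+2+\frac{3}{K-1}+\frac{1}{(K-1)^2}.$$
Also $s<\rho<(c-1)/(2K)\leq s^2/(2K^2)$, so $K<\sqrt{s/2}<s/4$. The
function $\phi$ is convex on $(1,\infty)$, and
$$\phi(s/4)\leq s/2+15/4<s,\qquad \phi(1.7)<12,\qquad
\phi(1.45)<17.$$
Hence $K<1.7$, and $K<1.45$ if $s\geq 17$. These bounds hold
trivially if $K\leq 1$.

Next choose $x$ with $r(x)\geq\rho$ and apply Lemma~\ref{second}. The
left side of (\ref{B}) is at least $s^2(c-1)(c-3)/4$. By
(\ref{Krho}), $e>s(c-2)/K>7(c-2)$. Put $g=\gamma-1=K(c-1)$, so that
$n=g(c-2)+c$. Then $n-e<(g-5)(c-2)$, and since $g-4\leq K(c-3)$,
$$\gamma(n-e)<g(g-4)(c-2)\leq K^2(c-1)(c-2)(c-3).$$
Furthermore
$$\frac{n-1}{c(c-1)}=\frac{K(c-2)+1}{c}<K,\qquad
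\frac{n-c}{n-c+e(c-1)}=\frac{K(c-2)}{K(c-2)+e}<\frac{K^2}{K^2+s}.$$
Thus (\ref{B}) yields
\begin{equation}\label{C}
s^2(s+K^2)<4K^5(c-2).
\end{equation}
As $K(c-2)<s^2$, this gives $s<4K^4-K^2$. For $1/2<K<1.45$ the right
side is less than $16$, so $s\geq 17$ is impossible. Finally
$(s+K^2)/K^5$ decreases with $K$ and $4(1.7)^5<57$, so (\ref{C}) and
$K<1.7$ give the second assertion.
\end{proof}

\begin{thm}\label{oct}
There is no distance-regular near octagon with $a_1>0$, $c_2=2$ and
$c_3>3$.
\end{thm}

\begin{proof}
By Lemmas~\ref{range}--\ref{large}, such a graph has $3\leq s\leq 16$
and $c\leq s^2+2$, and (\ref{alpha}) holds with an integer
$\alpha>s$. For $s\leq 5$ there is no such $c$. The table lists all
such $c$ for $6\leq s\leq 16$. The number in parentheses is a prime
power that divides $h^*$ but not $s^3(s^2-1)(s^2-s+1+sc)$.
\begin{center}
\small
\begin{tabular}{r|l}
$s$ & $c$\\ \hline
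6 & 23\,(19), 27\,(11), 36\,(29)\\
7 & 42\,(17), 47\,(19)\\
8 & 48\,(13), 53\,(43)\\
9 & 54\,(11), 59\,(47)\\
10 & 38\,(71), 42\,(19), 60\,(7), 65\,(53), 87\,(71), 93\,(19)\\
11 & 66\,(243), 71\,(29)\\
12 & {\bf 38}, 58\,(101), 72\,(59), 77\,(31), 93\,(19), 123\,(89),
     143\,(59)\\
13 & 78\,(16), 83\,(17), 155\,(109), 162\,(67)\\
14 & 53\,(9), {\bf 57}, 84\,(23), 89\,(73), 122\,(25), 128\,(19),
     167\,(23), 174\,(243)\\
15 & 51\,(11), {\bf 67}, 90\,(37), 95\,(11), 122\,(31), 146\,(107),\\
   & 179\,(37), 186\,(11), 223\,(31)\\
16 & 96\,(79), 101\,(41), 191\,(79), 198\,(41)
\end{tabular}
\end{center}
So (\ref{div}) leaves only $(s,c)=(12,38),(14,57),(15,67)$. For these
values of $s$, Lemma~\ref{large} requires $c-2$ to exceed $37$, $58$
and $70$ respectively. This excludes all three pairs.
\end{proof}

\section{The case of a near $(2d+1)$-gon}\label{s5}

In this section $\Gamma$ is a near polygon distance-regular graph
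with $d\geq 5$, $a_1>0$ and $c_2>1$. We put $q=c_2-1$ and assume
\begin{equation}\label{ci}
c_i=[i]\qquad (1\leq i\leq d-1).
\end{equation}
We show that $\Gamma$ is a dual polar graph or a Hamming graph, and
hence not a near $(2d+1)$-gon. The passage to a building follows the
method of Brouwer and Cohen \cite{bc}, which rests on ideas of Tits
and Ronan.

\begin{lem}\label{cover}
There exist a dual polar or Hamming graph $\tilde\Gamma$, with
parameters $s,q$ and diameter $N\geq d$, and a covering map
$\tilde\Gamma\to\Gamma$ whose fibers are the orbits of a group
$G\leq{\rm Aut}(\tilde\Gamma)$ acting freely on the vertices.
\end{lem}

\begin{proof}
For $x\in X$, the lines and quads through $x$ are the points and
lines of a linear space $\mathcal P_x$ with $q+1$ points on each
line. Any three noncollinear points lie in the subspace formed by a
hex. That subspace has $q^2+q+1$ points, so it is a projective plane
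(a triangle if $q=1$). Hence $\mathcal P_x$ is a projective space of
order $q$. For $q=1$ this means that all its subsets are subspaces.
We give points rank $1$. The rank $N$ of $\mathcal P_x$ is determined
by $k=s[N]$, and $N\geq d$ since $k-s[d-1]=b_{d-1}>0$.

Let $\ell$ be a line of $\Gamma$ through $x$. A subspace of
$\mathcal P_x$ containing the point $\ell$ is determined by the set
of quads through $\ell$ that it contains. A set of quads through
$\ell$ arises in this way exactly when, with any two members, it
contains all quads through $\ell$ in the hex that they span. This
description does not involve $x$. We use it to identify the subspaces
containing $\ell$ in the spaces $\mathcal P_x$, $x\in\ell$.

A {\it chamber} is a sequence $(x,F_1,\ldots,F_{N-1})$, where
$x\in X$ and $F_1\subset\cdots\subset F_{N-1}$ are subspaces of
$\mathcal P_x$ with $F_i$ of rank $i$. For $i\geq 1$, two chambers
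are $i$-adjacent if they differ at most in $F_i$. They are
$0$-adjacent if they have the same line $F_1=\ell$ and their
subspaces agree under the above identification. This defines a
connected chamber system $\mathcal C$.

The residues of type $\{1,\ldots,N-1\}$ are the flag systems of the
spaces $\mathcal P_x$, so they are buildings. Those of type $\{0,j\}$
with $j\geq 2$ are generalized digons. In a residue of type $\{0,1\}$
the quad $Q=F_2$ is constant. For $j\geq 3$ the set of hexes through
$Q$ contained in $F_j$ is also constant, and together with $x$ it
determines $F_j$. So this residue is the flag system of the
generalized quadrangle $Q$. Thus $\mathcal C$ has type $C_N$. In a
residue of type $\{0,1,2\}$ the hex $F_3$ is constant, and the
projection to $(x,F_1,F_2)$ is a $2$-covering of the flag system of
that hex. By Theorem~\ref{cp} this flag system is a building, so the
covering is an isomorphism.

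By Theorem~\ref{tits}, the universal $2$-cover $\tilde{\mathcal C}$
is a building of type $C_N$. Its $0$-panels have size $s+1$ and its
other panels have size $q+1$. So it is the flag system of a finite
polar space of rank $N$. For $q\geq 2$ this polar space is classical.
For $q=1$ it is the clique complex of a complete $N$-partite graph
with parts of size $s+1$. Let $\tilde\Gamma$ be the graph on the
residues of type $\{1,\ldots,N-1\}$ of $\tilde{\mathcal C}$, two of
them being adjacent when they contain $0$-adjacent chambers. This is
the graph on the maximal singular subspaces, so it is a dual polar
graph or the Hamming graph $H(N,s+1)$.

The projection $\tilde{\mathcal C}\to\mathcal C$ induces a map
$\tilde\Gamma\to\Gamma$ that sends each neighborhood onto a
neighborhood. Both graphs have valency $s[N]$, so this map is a
covering. The group $G$ of deck transformations of
$\tilde{\mathcal C}$ is regular on each fiber of chambers. Each
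residue of type $\{1,\ldots,N-1\}$ projects isomorphically, because
its image is a building. Hence $G$ is regular on each fiber of
vertices.
\end{proof}

It remains to show that $G$ is trivial. For $q\geq 2$ we use a trace
congruence of the kind introduced by Benson \cite{benson}.

\begin{lem}\label{dp}
If $q\geq 2$, then $G=1$.
\end{lem}

\begin{proof}
Let $p$ be the prime dividing $s$ and $q$. The eigenvalues
$\tilde\theta_j=s[N-j]-[j]$ of the adjacency matrix $\tilde A$ of
$\tilde\Gamma$ satisfy $\tilde\theta_0\equiv 0$ and
$\tilde\theta_j\equiv-1\pmod p$ for $j\geq 1$. Suppose $M$ is the
permutation matrix of a nonidentity element of $G$. This element maps
no vertex to itself or to a neighbor. Therefore
$$0={\rm tr}\,M(\tilde A+I)=\sum_{j=0}^N(\tilde\theta_j+1)\chi_j,$$
where $\chi_j$ is the trace of $M$ on the $j$th eigenspace. The
$\chi_j$ are algebraic integers and $\chi_0=1$. It follows that $1/p$
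is an algebraic integer, which is false.
\end{proof}

For $q=1$ we pass to codes, as is done for near $2d$-gons in
\cite[Section~9.6]{dkt}. To apply Theorem~\ref{codes} we must show
that $s+1$ is a prime power. We do so one prime at a time, in the
spirit of Lenstra's work on perfect group codes \cite{lenstra}.

\begin{lem}\label{ham}
If $q=1$, then $G=1$.
\end{lem}

\begin{proof}
Suppose $G\neq 1$, and put $u=s+1\geq 3$. Let $A_i$ and $\tilde A_i$
be the distance matrices of $\Gamma$ and $\tilde\Gamma=H(N,u)$. Let
$\Pi$ be the matrix whose columns are the characteristic vectors of
the fibers, so that $\tilde A_1\Pi=\Pi A_1$. By (\ref{ci}) the two
graphs have the same $c_i,a_i,b_i$ for $i\leq d-1$. The three-term
recurrence for distance matrices then gives
\begin{equation}\label{Pi}
\tilde A_i\Pi=\Pi A_i\quad(0\leq i\leq d-1),\qquad
d\,\tilde A_d\Pi=c_d\,\Pi A_d.
\end{equation}
Let $C$ be any fiber. By (\ref{Pi}), a word within distance $d-1$ of
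$C$ has exactly one codeword within distance $d$, and every other word
has exactly $c_d/d$ codewords at distance $d$. So $C$ has covering
radius $d$ and minimum distance at least $2d$. It is a perfect
$d$-error-correcting code if $c_d=d$, and a uniformly packed
$(d-1)$-error-correcting code otherwise. As $|C|=|G|>1$, we have
$N\geq 2d$. Also $|C|>2$, since otherwise some word would be at
distance $N$ from $C$. By Theorem~\ref{codes}, $u$ is not a prime
power.

Let $p$ be a prime dividing $u$, and write $t_p$ for the $p$-part of
an integer $t$. A Sylow $p$-subgroup of the symmetric group $S_u$ has
an orbit of length $u_p$. So every $p$-subgroup of
${\rm Aut}(\tilde\Gamma)=S_u\wr S_N$ stabilizes a product of $N$
subsets of the alphabet, each of size $u_p$. Apply this to a Sylow
$p$-subgroup of $G$. An orbit inside the product is a code of length
$N$ over $u_p$ symbols, with $|G|_p$ words and minimum distance at
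least $2d$. Since $|X|=u^N/|G|$, we have $|X|_p=u_p^N/|G|_p$. Put
$$\eta_p=|X|_p/u_p^d,\qquad \beta=\binom{N-1}{d-1}.$$
The Singleton bound, and the sphere-packing bound for the code
punctured once, give
\begin{equation}\label{eta}
\eta_p\geq u_p^{\,d-1},\qquad\quad
\eta_p\geq\beta\,(1-1/u_p)^{d-1}.
\end{equation}
A ball of radius $d$ in $\tilde\Gamma$ meets every fiber and has at
most $\binom Nd u^d$ words. Hence
$$\prod_{p\mid u}\eta_p\leq |X|/u^d\leq\beta N/d.$$

Choose distinct primes $p,p'$ dividing $u$, with $u_p\geq 2$ and
$u_{p'}\geq 3$. All factors in the product are at least $1$. Using
the second bound in (\ref{eta}) for $p$ and the first for $p'$, we
get $N/d\geq(3/2)^{d-1}>5$. Using the second bound for both primes,
we get $\beta\leq 3^{d-1}N/d$. Since $\beta\geq(N/d)^{d-1}$, it
follows that $5^{d-2}<3^{d-1}$. This is false for $d\geq 5$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} By
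\cite[Theorem~1.1]{tw}, recalled in Section~\ref{s1}, it suffices to
prove (iii).

First let $\Gamma$ be a near $2d$-gon with $d\geq 4$. By
Theorem~\ref{sub}, $\Gamma$ is or contains a distance-regular near
octagon with the same $a_1,c_2,c_3$. A hex has $b_2=s(c_3-c_2)>0$, so
$c_3>c_2$. If $c_2=2$, Theorem~\ref{oct} therefore gives $c_3=3$. So
Theorem~\ref{known} applies in every case, and (iii) holds.

Now let $d\geq 5$, with no assumption on $a_d$. By Theorem~\ref{sub},
$\Gamma$ contains a distance-regular near $2(d-1)$-gon with the same
$a_1$ and $c_1,\ldots,c_{d-1}$. By the previous paragraph this
subgraph is a dual polar graph or a Hamming graph, so (\ref{ci})
holds. Lemmas~\ref{cover}--\ref{ham} give $\Gamma\cong\tilde\Gamma$,
and (iii) follows. \qed

\end{document}
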